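\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[KMS bundles on simple AF algebras]{A direct proof of the realization
theorem for KMS bundles on simple AF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Taken at all inverse temperatures at once, the KMS states of a flow on a unital
separable $C^*$-algebra form a proper simplex bundle. Elliott and Thomsen proved
in \cite{ET} that every such bundle occurs on a given unital
infinite-dimensional simple AF algebra $A$, provided that its fiber over $0$ is
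the tracial state space of $A$. Their flow lives on a corner of a crossed
product $B\rtimes_\gamma\mathbb Z$ of an AF algebra, and they recognize this
corner as $A$ through the classification of simple nuclear $\mathcal Z$-stable
$C^*$-algebras in the UCT class, \cite{GLN}, \cite{EGLN}, \cite{TWW},
\cite{CETWW}. Here we give a shorter proof of the full theorem, in which only
AF algebras need to be classified.

The main point is that $B\rtimes_\gamma\mathbb Z$ can be seen directly to be AF.
We build $\gamma$ with exact Rokhlin towers. On any finite-dimensional
subalgebra of $B$, it is implemented both by the canonical unitary $u$ and by a
unitary $v$ from a conjugate copy of the unitization of $B$. The towers allow us
to conjugate $v$ close to $u$; see Lemma \ref{AF}. Besides AF theory and basic
$K$-theory, this uses only the results on approximate divisibility, stable rank
one and real rank zero that are stated in Theorem \ref{regular}. The Jiang--Su
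algebra, the UCT and the theorems on $\mathcal Z$-stability and simplicity of
crossed products are not needed. We also simplify the ordered group $K_0(B)$. In
\cite{ET} its elements are given near infinity by rational functions of
$e^{-\beta}$. We impose only exponential bounds, and then interpolation,
divisibility and lifting all come from a single gluing formula.

The use of dual flows on corners, and of dimension groups to control their KMS
states, is due to Bratteli, Elliott, Herman and Kishimoto, \cite{BEH},
\cite{BEK}. From \cite{ET}, which builds on \cite{Th1}, we keep the idea that
the group should consist of Laurent polynomials over $K_0(A)$ near $\beta=0$,
with $1-e^{-\beta}$ acting invertibly elsewhere. Kishimoto \cite{Ki} and Matui
and Sato \cite{MS} had earlier used classification to recognize crossed products
as AF algebras. The computation with towers in Lemma \ref{AF} is the stability
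argument of Herman and Ocneanu, \cite{HO}. It was applied to crossed products in
\cite{BKRS} and \cite{Ro} and to stable AF algebras in \cite{EK}, and it is
related to the AF embeddings of \cite{Vo} and \cite{Bro}. Among the successors
of \cite{ET}, the papers \cite{EST} and \cite{ES} treat finite algebras with a
unique trace, \cite{Ne} treats compact bundles on finite classifiable algebras
of real rank zero, and \cite{Th2} refines the construction of \cite{ET} so as
to control the limits at zero temperature. They all use classification theorems
that go beyond the AF case.

\section{Proper simplex bundles}

Consider a continuous map $\pi:S\to\mathbb R$ on a second countable locally
compact Hausdorff space, each of whose fibers $S_\beta=\pi^{-1}(\beta)$ carries
the structure of a compact Choquet simplex, possibly empty. Let
$\mathcal A(S,\pi)$ be the space of continuous real functions on $S$ that are
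affine on every fiber.

\begin{defn} (\cite{ET}.) The pair $(S,\pi)$ is a \emph{proper simplex bundle}
if $\pi$ is a proper map and $\mathcal A(S,\pi)$ separates the points of $S$.
An \emph{isomorphism} of such bundles is a fiberwise affine homeomorphism that
commutes with the maps to $\mathbb R$.
\end{defn}

Properness will often be used in the following form: every neighborhood of
$S_\beta$ contains $\pi^{-1}(I)$ for some open interval $I\ni\beta$. This holds
also when $S_\beta$ is empty.

\subsection{The bundle of a flow}
Let $\theta$ be a flow on a unital separable $C^*$-algebra. A state $\omega$ is
a \emph{$\beta$-KMS state} if it is $\theta$-invariant and
$\omega(ab)=\omega(b\theta_{i\beta}(a))$ for all $a,b$ in a dense
$\theta$-invariant $*$-algebra of analytic elements. The choice of this algebra
is immaterial, \cite{BR}. The \emph{KMS bundle} $(S^\theta,\pi^\theta)$ consists
of the pairs $(\omega,\beta)$ in which $\omega$ is a $\beta$-KMS state, with
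$\pi^\theta(\omega,\beta)=\beta$. It has the product of the weak* topology and
the topology of $\mathbb R$.

\section{The main result and an application}

\begin{thm}[Elliott and Thomsen]\label{main}
Let $A$ be a unital infinite-dimensional simple AF algebra. Every proper simplex
bundle $(S,\pi)$ whose fiber $S_0$ is affinely homeomorphic to the tracial state
space $T(A)$ is isomorphic to the KMS bundle of a $2\pi$-periodic flow on $A$.
\end{thm}

\begin{cor}[\cite{ET}]
For every closed set $K\subseteq\mathbb R$ containing $0$, the algebra $A$ has a
periodic flow which admits a $\beta$-KMS state exactly when $\beta\in K$.
\end{cor}
\begin{proof}
Fix $\tau\in T(A)$ and take $S=(T(A)\times\{0\})\cup(\{\tau\}\times K)$.
\end{proof}

An approximately inner flow on $A$ has $\beta$-KMS states for all $\beta$,
\cite{PS}. Thus the proof below also gives a direct route to the failure of the
Powers--Sakai conjecture for UHF algebras, first established in \cite{MS}.

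\section{Proof of the main result}

Throughout, $A$ and $(S,\pi)$ are as in Theorem \ref{main}. We identify $T(A)$
with $S_0$, which is therefore non-empty, and set $H=K_0(A)$.

\subsection{Tools}

We write $\widetilde D$ for the unitization of $D$. The following facts are
standard.

\begin{itemize}
\item[(F1)] Let $\Aff\Delta$ be the space of continuous affine real functions on
a Choquet simplex $\Delta$. Its states are the point evaluations, and a subspace
that contains $1$ and separates points is dense. If $f_i<f_j'$ pointwise for
$i,j\in\{1,2\}$, then $f_i<k<f_j'$ for some $k\in\Aff\Delta$. See \cite{Al} and
Lemma 3.1 of \cite{EHS}.

\item[(F2)] A countable, directed, unperforated ordered abelian group with Riesz
interpolation (a \emph{dimension group}) is $K_0$ of a stable AF algebra,
\cite{EHS}. A separable $C^*$-algebra is AF if each finite subset can be
approximated arbitrarily well from an AF subalgebra, \cite{Br}. Corners of AF
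algebras are AF, and unital AF algebras are classified by $(K_0,K_0^+,[1])$,
\cite{El}.

\item[(F3)] The group $H$ is countable and torsion free. The canonical map
$H\ni h\mapsto\hat h\in\Aff S_0$ has dense range, and a non-zero $h$ is positive
if and only if $\hat h$ is strictly positive. See \cite{EHS} and Theorem 4.11 of
\cite{GH}.

\item[(F4)] Let $F$ be a finite-dimensional $C^*$-algebra. Two $*$-homomorphisms
from $F$ to a unital $C^*$-algebra with cancellation of projections are
unitarily equivalent if they agree on $K_0$. Let $B_\infty$ be a dense
increasing union of finite-dimensional subalgebras of a stable AF algebra $B$.
Every positive homomorphism $\kappa:K_0(F)\to K_0(B)$ is induced by a
$*$-homomorphism $F\to B_\infty$. It can be chosen to extend any given
$*$-homomorphism from a subalgebra of $F$ to $B_\infty$ which is compatible with
$\kappa$. See \cite{El} and Chapter 7 of \cite{RLL}.
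\end{itemize}

A unital separable $C^*$-algebra is \emph{approximately divisible} if each finite
subset commutes, to any given tolerance, with the unit ball of a unital
finite-dimensional subalgebra without abelian summands.

\begin{thm}\label{regular}
Let $D$ be a unital, simple, separable, nuclear, approximately divisible
$C^*$-algebra. Assume that $D$ has a trace state and that its projections
separate its trace states. Then $D$ has cancellation of projections. If moreover
$K_1(D)=0$, every unitary of $D$ is joined to $1$ by a path of unitaries of
length less than $4$.
\end{thm}

Indeed, $D$ has stable rank one and real rank zero by Theorem 1.4 of \cite{BKR},
quasitraces on $D$ being traces by \cite{Ha}. Stable rank one implies
cancellation and, when $K_1(D)=0$, that the unitary group is connected; see
Proposition 6.5.1 of \cite{Bl} and \cite{Ri}. In real rank zero, a unitary
connected to $1$ is a limit of unitaries with finite spectrum, \cite{Li}. This
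gives the bound on the length.

The next lemma is a variant of Lemmas 2.2 and 2.3 of \cite{BEK}.

\begin{lemma}\label{bundle}\leavevmode
\begin{itemize}
\item[(1)] Every $f\in\Aff S_\beta$ extends to a bounded element of
$\mathcal A(S,\pi)$.
\item[(2)] If $f_i,f_j'\in\mathcal A(S,\pi)$ and $f_i<f_j'$ pointwise for
$i,j\in\{1,2\}$, there is $k\in\mathcal A(S,\pi)$ with $f_i<k<f_j'$ for all
$i,j$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The restrictions of elements of $\mathcal A(S,\pi)$ are dense in
$\Aff S_\beta$ by (F1). Hence $f=\sum_nf_n$, where each $f_n$ has an extension
and $\sum_n\|f_n\|<\infty$. After multiplication by a cut-off function of $\pi$,
the extension of $f_n$ has norm at most $2\|f_n\|$. Add up these extensions.

(2) By (F1) and (1) there is for each $\beta$ an element
$k_\beta\in\mathcal A(S,\pi)$ that satisfies the inequalities on $S_\beta$, and
hence over an open interval $I_\beta\ni\beta$. Set
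$k=\sum_\beta(\varphi_\beta\circ\pi)k_\beta$, where $(\varphi_\beta)$ is a
locally finite partition of unity on $\mathbb R$ subordinate to $(I_\beta)$.
\end{proof}

\subsection{A dimension group from the bundle}

Consider the functions $\zeta=e^{-\pi}$ and $w=\zeta+\zeta^{-1}\geq2$ on $S$.
Call $f\in\mathcal A(S,\pi)$ \emph{tempered} if $|f|\leq w^n$ for some
$n\in\mathbb N$, and write
$$
f\ll f'\quad\text{if}\quad f'-f\geq w^{-n}\ \text{ for some }n\in\mathbb N .
$$
Fix $x_0\in S_0$ and a continuous function $\chi:\mathbb R\to[0,1]$ which is
supported in $[-1,1]$ and equals $1$ near $0$. Set $\chi_n(x)=\chi(n\pi(x))$.
By Lemma \ref{bundle} (1) we can choose bounded extensions of the elements of
$\Aff S_0$ in a linear way, with $1$ extended by $1$. Let $L(h)$ be the extension
of $\hat h$ for $h\in H$.

There is a countable $\mathbb Q$-vector space $P$ of tempered functions such
that
\begin{itemize}
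\item[(P1)] $P$ separates the points of $S$, and contains $L(h)$ and the constant
$\hat h(x_0)$ for all $h\in H$;
\item[(P2)] $P$ is invariant under multiplication by $\zeta^{\pm1}$, by
$\chi_n$, and by the bounded function $(1-\chi_n)/(1-\zeta)$, read as $0$ on
$S_0$, for all $n$;
\item[(P3)] if $f_i\ll f_j'$ in $P$ for $i,j\in\{1,2\}$, there is $k\in P$ with
$f_i\ll k\ll f_j'$ for all $i,j$.
\end{itemize}
To see this, note that the compactly supported elements of $\mathcal A(S,\pi)$
separate points, and that countably many of them suffice because $S\times S$ is
second countable. Note also that if $f_i\ll f_j'$ are tempered, then
$f_i+w^{-n}<f_j'-w^{-n}$ for large $n$, so Lemma \ref{bundle} (2) gives a
tempered $k$ with $f_i\ll k\ll f_j'$. Now start from a countable set satisfying
(P1). Adjoin rational linear combinations, the products in (P2), and one $k$ for
each quadruple in (P3). Repeat this countably many times and take the union.

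We regard $P$ as a module over $\mathbb Z[X,X^{-1}]$, with $X$ acting as
multiplication by $\zeta$. Let $V$ be the submodule of functions that vanish in
a neighborhood of $S_0$, and set
$$
\Gamma=H[X,X^{-1}]\oplus V .
$$
Define a module map $\rho:\Gamma\to P$ and a homomorphism $\Sigma:\Gamma\to H$ by
$$
\rho\Big(\sum_kh_kX^k+f\Big)=\sum_kL(h_k)\zeta^k+f,\qquad
\Sigma\Big(\sum_kh_kX^k+f\Big)=\sum_kh_k .
$$
Order $\Gamma$ by declaring that $g>0$ when $\rho(g)\gg0$. Since
$\rho(g)|_{S_0}=\widehat{\Sigma(g)}$, we have $\Sigma(g)>0$ when $g>0$. Write
$\one$ for $[1_A]\in H\subseteq\Gamma$, so that $\rho(\one)=1$.

For $g\in\Gamma$ and $f\in P$ we glue $g$ near $S_0$ to $f$ away from $S_0$ by
setting
$$
\langle g,f\rangle_n=g+(1-\chi_n)(f-\rho(g)),
$$
where the second term lies in $V$. This defines a module map
$\Gamma\oplus P\to\Gamma$ with $\Sigma\langle g,f\rangle_n=\Sigma(g)$ and
$\langle g,\rho(g)\rangle_n=g$. Moreover,
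\begin{equation}\label{glue}
\Sigma(g)>0\ \text{ and }\ f\gg0\quad\Longrightarrow\quad
\langle g,f\rangle_n>0\ \text{ for all large }n .
\end{equation}
Indeed, $\rho\langle g,f\rangle_n=\chi_n\rho(g)+(1-\chi_n)f$, and for large $n$
the function $\rho(g)$ is bounded below by a positive constant on the support of
$\chi_n$.

\begin{lemma}\label{group}
$\Gamma$ is a dimension group on which $X$ acts as an order automorphism. It has
the following properties.
\begin{itemize}
\item[(1)] If $g>0$ and $g'\in\Gamma$, then $g'<(X+X^{-1})^mg$ for some
$m\in\mathbb N$.
\item[(2)] $1-X$ is injective on $\Gamma$, with range $\ker\Sigma$.
\item[(3)] For every finite set $Y\subseteq H^+$ there is a homomorphism
$\sigma:H\to\Gamma$ with $\Sigma\circ\sigma=\id$ and
$\sigma(Y)\subseteq\Gamma^+$.
\item[(4)] For every finite set $Y\subseteq\Gamma^+\setminus\{0\}$ and $N\geq2$
there are a submodule $\Gamma_0\supseteq Y$ and module maps
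$\delta_N,\delta_{N+1}:\Gamma_0\to\Gamma$ which take $Y$ into
$\Gamma^+\setminus\{0\}$ and satisfy $N\delta_N+(N+1)\delta_{N+1}=\id$.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly $\Gamma$ is countable, torsion free and unperforated, and $X^{\pm1}$
preserves the order because $\zeta^{\pm1}\geq w^{-1}$. If $\rho(g)\geq w^{-n}$
and $|\rho(g')|\leq w^n$, then (1) holds with $m=2n+1$. In particular $\Gamma$ is
directed.

For interpolation, let $g_i\leq g_j'$ for $i,j\in\{1,2\}$. If $g_i=g_j'$ for some
$i,j$, this element interpolates. Otherwise (F1) and (F3) give $h\in H$ with
$\Sigma(g_i)<h<\Sigma(g_j')$, and (P3) gives $k\in P$ with
$\rho(g_i)\ll k\ll\rho(g_j')$. For large $n$, \eqref{glue} shows that
$$
\langle h,k\rangle_n-g_i=\langle h-g_i,\,k-\rho(g_i)\rangle_n>0 ,
$$
and likewise that $g_j'-\langle h,k\rangle_n>0$.

(2) The corresponding statement for $H[X,X^{-1}]$ is clear. On $V$ the map $1-X$
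is bijective by (P2), because each $f\in V$ equals $(1-\chi_n)f$ for some $n$.

(3) By \eqref{glue} we can take $\sigma(h)=\langle h,\hat h(x_0)\rangle_n$ with
$n$ large.

(4) The coefficients in $H$ of the elements of $Y$ generate a free abelian group
$H_0$ of finite rank. Set $\Gamma_0=H_0[X,X^{-1}]\oplus V$ and
$\lambda=2/(2N+1)$, so that $N\lambda<1<(N+1)\lambda$. Using (F3), define
$c:H_0\to H$ on a basis with $\widehat{c(h)}$ so close to $\lambda\hat h$ that
$$
Nc(h)<h<(N+1)c(h)\qquad\text{for all }h\in\Sigma(Y).
$$
Extend $c$ to a module map $\Gamma_0\to\Gamma$ which vanishes on $V$, and set
$d(g)=\langle c(g),\lambda\rho(g)\rangle_n$. Since $g=\langle g,\rho(g)\rangle_n$,
it follows from \eqref{glue} that $\delta_N=(N+1)d-\id$ and
$\delta_{N+1}=\id-Nd$ are as required when $n$ is large.
\end{proof}

\begin{lemma}\label{states}
Let $\beta\in\mathbb R$, and let $\phi:\Gamma\to\mathbb R$ be a positive
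homomorphism with $\phi(\one)=1$ and $\phi(Xg)=e^{-\beta}\phi(g)$ for all $g$.
There is a unique $x\in S_\beta$ such that $\phi(g)=\rho(g)(x)$ for all $g$.
\end{lemma}
\begin{proof}
We claim that $\phi(g)\geq0$ when $\rho(g)>0$ on $S_\beta$. Choose $n$ with
$|\rho(g)|\leq w^n$, and $\epsilon>0$ such that $\rho(g)\geq\epsilon$ wherever
$|\zeta-e^{-\beta}|<\epsilon$. By Dirichlet's approximation theorem there are
integers $m_k\to\infty$ and $l_k$ with $m_ke^{-\beta}-l_k\to0$. For large $k$ we
have $|m_k\zeta-l_k|\geq1$ wherever $|\zeta-e^{-\beta}|\geq\epsilon$. The image
under $\rho$ of
$$
g+(m_kX-l_k)^2(X+X^{-1})^{n+1}\one
$$
is then at least $\min\{\epsilon,1\}$ on all of $S$. Applying $\phi$ and letting
$k\to\infty$ proves the claim.

Taking $g=-\one$ shows that $S_\beta\neq\emptyset$. Applying the claim to
$l\one\pm mg$, with $l,m\in\mathbb N$, shows that
$|\phi(g)|\leq\max_{S_\beta}|\rho(g)|$. The group $\rho(\Gamma)|_{S_\beta}$
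contains $1$ and separates points, since it is $P|_{S_\beta}$ when $\beta\neq0$
and $\{\hat h:h\in H\}$ when $\beta=0$. Its rational span is therefore dense in
$\Aff S_\beta$. Hence $\rho(g)|_{S_\beta}\mapsto\phi(g)$ extends uniquely to a
state of $\Aff S_\beta$, and this is a point evaluation by (F1).
\end{proof}

\subsection{An automorphism with exact Rokhlin towers}

Let $B$ be a stable AF algebra with $K_0(B)=\Gamma$, and let
$B_\infty=\bigcup_nB_n$ be a dense increasing union of finite-dimensional
subalgebras. From now on the letters $F$ and $G$ denote finite-dimensional
$*$-subalgebras of $B_\infty$. Given $N\geq2$ we set
$$
M=M_N(\mathbb C)\oplus M_{N+1}(\mathbb C),
$$
and we let $s_N\in M$ be the direct sum of the two cyclic shift matrices.

\begin{lemma}\label{towers}
There is an automorphism $\gamma$ of $B$, with $\gamma(B_\infty)=B_\infty$ and
$\gamma_*=X$, that has the following property. Given $F$, $N\geq2$ and
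$s\in\{1,s_N\}$, there are an algebra $G$ containing $\gamma^k(F)$ for
$|k|\leq N+1$ and an embedding $G\otimes M\subseteq B_\infty$, with
$b\otimes1=b$ for $b\in G$, such that
\begin{equation}\label{product}
\gamma^k(b\otimes m)=\gamma^k(b)\otimes s^kms^{-k}
\qquad(b\in F,\ m\in M,\ |k|\leq N+1).
\end{equation}
\end{lemma}
\begin{proof}
Call a $*$-homomorphism $\gamma_0:F\to B_\infty$ \emph{admissible} if
$[\gamma_0(p)]=X[p]$ for all projections $p\in F$. Such a map is injective. By
(F4) it has an admissible extension whose domain contains a given $B_n$. By (F4)
applied to its inverse, it also has one whose range contains $B_n$.

A pair $(N,s)$ gives a third way to extend $\gamma_0$. Choose
$G\supseteq F\cup\gamma_0(F)$ and apply Lemma \ref{group} (4) to the classes of
the minimal projections of $G$. By (F4) the inclusion of $G=G\otimes1$ extends to
an embedding $G\otimes M\subseteq B_\infty$ such that $[p\otimes e]=\delta_l[p]$
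whenever $p\in G$ is a projection and $e$ is a minimal projection of
$M_l(\mathbb C)$, $l\in\{N,N+1\}$. Since $\delta_l$ commutes with $X$, the
extension $\gamma_0\otimes\Ad s:F\otimes M\to G\otimes M$ of $\gamma_0$ is
admissible.

List the pairs $(N,s)$ so that each occurs infinitely often, and start from the
map on the zero algebra. At step $n$, extend so that the domain and the range
contain $B_n$, and then extend in the third way using the $n$th pair. The union
of these maps is an automorphism of $B_\infty$, and it extends to $B$. Given $F$,
$N$ and $s$, take a step $n$ that uses $(N,s)$ and for which $B_n$ contains
$\gamma^k(F)$, $|k|\leq N+1$. Then $\gamma=\gamma\otimes\Ad s$ on $B_n\otimes M$,
and \eqref{product} follows by iteration.
\end{proof}

\subsection{The crossed product and its $K$-theory}

Set $C=B\rtimes_\gamma\mathbb Z$. Let $u$ be the canonical unitary multiplier,
with $ubu^*=\gamma(b)$, and let $E:C\to B$ be the canonical faithful conditional
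expectation. The elements of $u^nB_\infty$ are said to have \emph{degree} $n$.
Together they span a dense $*$-subalgebra $C_\infty$. Fix a projection
$q\in B_\infty$ with $[q]=\one$ and set
$$
D=qCq .
$$

Let $p,p'\in B_\infty$ be projections with $p'\neq0$. By Lemma \ref{group} (1),
$p$ is subequivalent, in a matrix algebra over $B_\infty$, to a finite direct sum
$\bigoplus_i\gamma^{n_i}(p')$. It follows that
\begin{equation}\label{full}
p=\sum_ia_ia_i^*,\qquad\text{where $a_i\in C_\infty p'$ has degree $n_i$.}
\end{equation}

For $x\in S_\beta$ let $\tau_x$ be the positive trace on $B_\infty$ with
$\tau_x(p)=\rho([p])(x)$ for all projections $p$, and set
$\omega_x=\tau_x\circ E$ on $C_\infty$. Since
$\tau_x\circ\gamma=e^{-\beta}\tau_x$, the functional $\omega=\omega_x$ satisfies
\begin{equation}\label{kms}
\omega(ab)=e^{-n\beta}\omega(ba)\qquad\text{when $a$ has degree $n$.}
\end{equation}
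For each non-zero projection $p\in B_\infty$ it defines a non-zero bounded
positive functional on $pCp$, which is a trace when $\beta=0$. On $D$ it is a
state.

\begin{lemma}\label{corners}
$C$ is simple, and $pCp$ satisfies the assumptions in the first two sentences of
Theorem \ref{regular} for every non-zero projection $p\in B_\infty$.
\end{lemma}
\begin{proof}
Given finitely many elements of $C_\infty$, choose $N$ and $F\ni p$ so that each
has the form $c=\sum_{|k|<N}u^kb_k$ with $b_k\in F$. Apply Lemma \ref{towers} and
write $m$ for $1_G\otimes m$. By \eqref{product},
$$
(u^kb_k)\,m=(s^kms^{-k})\,(u^kb_k)\qquad(m\in M).
$$
For $s=1$ this shows that any finite subset of $pC_\infty p$ commutes with a
unital copy $p\otimes M$ of $M$ in $pCp$. So $pCp$ is approximately divisible.
For $s=s_N$ it shows that
\begin{equation}\label{pinch}
E(c)=\sum_eece,
\end{equation}
where $e$ runs through the diagonal matrix units of $M$. The projections
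$pe=p\otimes e$ have sum $p$, so \eqref{pinch} implies that $\tau=\tau\circ E$
for every trace state $\tau$ of $pCp$. Hence the projections of the AF algebra
$pBp$ separate these traces. We have seen that $pCp$ has a trace, and it is
separable and nuclear.

The maps $c\mapsto\sum_eece$ are contractive, so \eqref{pinch} also implies that
$E(I)\subseteq I$ for every closed ideal $I$ of $C$. If $I\neq0$, then
$I\cap B\neq0$, and so $I$ contains a non-zero projection $p'\in B_\infty$. By
\eqref{full} it contains $B_\infty$, and $I=C$.
\end{proof}

\begin{lemma}\label{K}
$K_1(C)=0$, and $K_0(C)$ can be identified with $H$ in such a way that the
inclusion $B\subseteq C$ induces $\Sigma$. The inclusion $pCp\subseteq C$ is an
isomorphism on $K$-theory for every non-zero projection $p\in B_\infty$, and
$$
(K_0(D),K_0(D)^+,[q])=(H,H^+,[1_A]).
$$
\end{lemma}
\begin{proof}
The first sentence follows from Lemma \ref{group} (2) and the Pimsner--Voiculescu
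exact sequence, \cite{PV},
$$
0\to K_1(C)\to\Gamma\xrightarrow{\ 1-X\ }\Gamma\to K_0(C)\to0 .
$$
The statement about $pCp$ holds because this corner is full. By Lemma
\ref{group} (3) we have $H^+=\Sigma(\Gamma^+)\subseteq K_0(D)^+$.

For the converse, let $x\in S_0$. By \eqref{full} with $p'=q$, a projection
$p\in B_\infty$ is equivalent to the matrix $(a_i^*a_j)$ over $D$, and
$\sum_i\omega_x(a_i^*a_i)=\omega_x(p)=\widehat{\Sigma[p]}(x)$. So the trace
$\omega_x$ induces $h\mapsto\hat h(x)$ on $K_0(D)$. It is faithful since $D$ is
simple, and therefore $K_0(D)^+\subseteq H^+$ by (F3).
\end{proof}

\subsection{The crossed product is AF}

\begin{lemma}\label{model}
For every $F$ there is a unital AF subalgebra $B'\subseteq\widetilde C$ which
contains $F$ and a unitary $v$ such that $vbv^*=\gamma(b)$ for all $b\in F$.
\end{lemma}
\begin{proof}
Choose $G\supseteq F\cup\gamma(F)$. By Lemma \ref{group} (3) and (F4) there are a
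right inverse $\sigma$ of $\Sigma$ and a $*$-homomorphism $\psi:G\to B_\infty$
with $[\psi(p)]=\sigma\Sigma[p]$ for all projections $p\in G$. As
$\Sigma X=\Sigma$, the maps $\psi|_F$ and $\psi\circ\gamma|_F$ induce the same map
into $K_0(B)$. So there is a unitary $v_0\in\widetilde B$ with
$v_0\psi(b)v_0^*=\psi(\gamma(b))$ for $b\in F$.

As $\Sigma\sigma=\id$, the map $\psi$ and the inclusion of $G$ induce the same map
into $K_0(C)$. Both take values in a corner $pCp$ with $p\in B_\infty$, and this
corner has cancellation by Lemma \ref{corners} and Theorem \ref{regular}. Hence
there is a unitary $r\in\widetilde C$ with $r\psi(b)r^*=b$ for $b\in G$. Take
$B'=r\widetilde Br^*$ and $v=rv_0r^*$.
\end{proof}

\begin{lemma}\label{AF}
$C$ is an AF algebra, and $D$ is isomorphic to $A$.
\end{lemma}
\begin{proof}
The second statement follows from the first by Lemma \ref{K} and (F2). Any finite
subset of $C_\infty$ lies in the $*$-algebra generated by $F_0$ and $up_0$, where
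$F_0$ is large enough and $p_0$ is its unit. By (F2) it therefore suffices to
find, for every $N\geq2$, an AF subalgebra of $C$ that contains $F_0$ and an
element within $4/N$ of $up_0$.

Choose $F_1\supseteq F_0\cup\gamma(F_0)$, with unit $p$, and then $F$ containing
$\gamma^{-k}(F_1)$ for $0\leq k\leq N+1$. Apply Lemma \ref{towers} to $F$, $N$ and
$s=s_N$, and then Lemma \ref{model} to $G\otimes M$. We get an AF algebra
$B'\supseteq G\otimes M$ and a unitary $v\in B'$ such that
\begin{equation}\label{agree}
v^kav^{-k}=\gamma^k(a)=u^kau^{-k}\qquad(a\in F\otimes M,\ 0\leq k\leq N+1).
\end{equation}

Fix $l\in\{N,N+1\}$ and number the diagonal matrix units of $M_l(\mathbb C)$ so
that $se_ks^*=e_{k+1}$, with $e_l=e_0$. Set $f=1_F\otimes e_0$, and let $R$ be the
commutant of $F\otimes e_0$ in $fCf$. By \eqref{agree}, $v^{-l}u^lf$ is a unitary
of $R$. Now $R\cong\bigoplus_if_iCf_i$, where the $f_i\in B_\infty$ are minimal
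projections of $F\otimes e_0$, one from each simple summand. By Lemmas
\ref{corners} and \ref{K}, all of Theorem \ref{regular} applies to these corners.
So $R$ contains unitaries
$$
y_0=f,\ y_1,\ \dots,\ y_l=v^{-l}u^lf\qquad\text{with}\quad
\|y_{k+1}-y_k\|\leq4/N .
$$
By \eqref{agree}, $v^ky_ku^{-k}$ is a unitary of $\gamma^k(f)C\gamma^k(f)$ that
commutes with $\gamma^k(F\otimes e_0)=\gamma^k(F)\otimes e_k$. This algebra
contains $F_1\otimes e_k$. Hence
$$
z_k=v^ky_ku^{-k}(p\otimes e_k),\qquad0\leq k\leq l,
$$
is a unitary of $(p\otimes e_k)C(p\otimes e_k)$ that commutes with
$F_1\otimes e_k$. The choice of $y_0$ and $y_l$ gives $z_l=p\otimes e_0=z_0$.

Let $z$ be the sum of $z_0,\dots,z_{l-1}$ over both values of $l$. It is a unitary
of $pCp$ that commutes with each $F_1\otimes e_k$, and hence with $F_1$. Both $u$
and $v$ conjugate $p_0\otimes e_k$ to $\gamma(p_0)\otimes e_{k+1}$. For
$0\leq k<l$ we therefore have, using $z_l=z_0$ when $k=l-1$,
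\begin{align*}
(\gamma(p_0)\otimes e_{k+1})(zu-vz)&=(zu-vz)(p_0\otimes e_k)\\
&=v^{k+1}(y_{k+1}-y_k)u^{-k}(p_0\otimes e_k).
\end{align*}
These $2N+1$ elements have norm at most $4/N$, mutually orthogonal left supports
and mutually orthogonal right supports. Their sum $(zu-vz)p_0$ thus has norm at
most $4/N$. Multiplying by $z^*$ on the left, and using $pup_0=up_0$, we obtain
$$
\|up_0-z^*(vp_0)z\|\leq4/N .
$$
The AF algebra $z^*(pB'p)z\subseteq C$ contains both $F_0$ and $z^*(vp_0)z$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

Let $\theta$ be the restriction to $D$ of the dual flow, so that
$\theta_t(a)=e^{int}a$ when $a$ has degree $n$. It is $2\pi$-periodic. A state
$\omega$ of $D$ is a $\beta$-KMS state exactly when $\omega=\omega\circ E$ and
\eqref{kms} holds in $qC_\infty q$. In particular $\omega_x$ is a $\pi(x)$-KMS
state for each $x\in S$.

\begin{lemma}\label{iso}
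The map $x\mapsto(\omega_x,\pi(x))$ is an isomorphism from $(S,\pi)$ onto
$(S^\theta,\pi^\theta)$.
\end{lemma}
\begin{proof}
Let $\omega$ be a $\beta$-KMS state. Given a projection $p\in B_\infty$, write it
as in \eqref{full} with $p'=q$ and set
$$
\phi(p)=\sum_ie^{-n_i\beta}\omega(a_i^*a_i)\geq0 .
$$
If $p=\sum_jb_jb_j^*$ is a second such expression, with degrees $m_j$, then
\eqref{kms} gives
$$
e^{-n_i\beta}\omega(a_i^*b_jb_j^*a_i)=e^{-m_j\beta}\omega(b_j^*a_ia_i^*b_j).
$$
Summing over $i$ and $j$ shows that $\phi(p)$ does not depend on the expression.
It follows that $\phi$ is additive on orthogonal projections and agrees with
$\omega$ on the projections of $qB_\infty q$. Multiplying the $a_i$ on the left
by a partial isometry from $B_\infty$, or by $u$, we see that $\phi$ respects
equivalence and that $\phi(\gamma(p))=e^{-\beta}\phi(p)$.

Thus $\phi$ defines a homomorphism on $\Gamma$ as in Lemma \ref{states}, and there
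is a unique $x\in S_\beta$ with $\phi(p)=\tau_x(p)$ for all $p$. Then $\omega$ and
$\omega_x$ agree on $qBq$, and hence on $D$. Conversely, if $\omega=\omega_y$ with
$y\in S_\beta$, then $\phi(p)=\tau_y(p)$ by \eqref{kms}, so $y=x$. The map in the
lemma is therefore bijective.

For $c\in qC_\infty q$ the function $x\mapsto\omega_x(c)$ is a linear combination
of functions from $\rho(\Gamma)\subseteq\mathcal A(S,\pi)$. So the map is
continuous and fiberwise affine. Since $\pi$ is proper, it is a homeomorphism over
every compact interval, and hence a homeomorphism.
\end{proof}

Transferring $\theta$ to $A$ by the isomorphism of Lemma \ref{AF} proves Theorem
\ref{main}.

\end{document}
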